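# The Price of Sinking in Weighted Congestion Games: Tight Asymptotics for Polynomial Latencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weighted congestion games need not have pure Nash equilibria, so agents who repeatedly best respond may cycle forever. Goemans, Mirrokni and Vetta introduced the *price of sinking* to measure the long-run social cost of such play. For polynomial latencies of degree $d$ they bounded it by $O(2^{2d}d^{2d+3})$, while the price of anarchy gives a lower bound of $((1+o(1))\,d/\ln d)^d$. We show that the price of sinking is
$$\left((1+o(1))\,\frac{d}{\ln\log^* d}\right)^{d},$$
where $\log^*$ is the iterated logarithm. The upper bound rests on a new inequality for the marginals of a resource-level potential. The lower bound is attained by routing games with unique best responses, in which every sink equilibrium is inefficient. Thus the long-run cost of best-response play can exceed the worst-case guarantee for Nash and coarse correlated equilibria by a factor superexponential in $d$.

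## I. Introduction

Road networks, communication links and computing clusters are shared by users who differ in size and choose their resources independently. Weighted congestion games are a standard model for such systems. Their efficiency is usually measured by the *price of anarchy* [1], which compares the worst Nash equilibrium with the optimal allocation.

This measure presumes that an equilibrium is reached. Already with quadratic latencies, a weighted congestion game may have no pure Nash equilibrium [2]. Agents who take turns best responding then never stop, and their play need not resemble a mixed equilibrium.

Goemans, Mirrokni and Vetta [2] proposed to evaluate the dynamics directly. Random best-response play ends in a closed set of allocations, called a *sink equilibrium*, and the *price of sinking* compares its stationary cost with the optimum. Weighted routing with polynomial latencies was their first application. This paper determines how the price of sinking of that class grows with the degree.

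**Related Works.** For latencies of degree $d$, the upper bound of [2] is $O(2^{2d}d^{2d+3})$. The price of anarchy is known exactly and equals $((1+o(1))\,d/\ln d)^d$ [3]. It is attained by pure equilibria, so it bounds the price of sinking from below. To our knowledge, these were the best bounds available. Smoothness arguments extend the price of anarchy to coarse correlated equilibria [4], [5], but do not cover sink equilibria. Fanelli and Moscardelli [6] study how quickly best responses reach a constant approximation when $d$ is fixed. Konda, Chandan and Marden [7] combine stationarity with smoothness to bound the price of sinking in games close to common interest.

Our proofs use several existing ideas. Treating a resource-level function as a design variable in single-resource inequalities is the technique with which Paccagnan, Chandan and Marden [8] optimize the price of anarchy. Here that function is a potential used only in the analysis, and we take an ordered sum of the kind introduced by Hansknecht, Klimm and Skopalik [9]. The last step of the upper bound is the calculation known for approximate equilibria [10]. The lower bound arranges agents in layers, as in static constructions such as [11]. Like the hardness reductions of Mirrokni and Skopalik [12], it uses auxiliary agents to steer the dynamics.

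**Contributions.**

1. We bound the price of sinking by $(1.77(d+1))^{d+1}$ for every $d$, and by $((1+o(1))\,d/\ln\log^*d)^d$ as $d\to\infty$ (Theorem 1). A similar guarantee holds after polynomially many steps (Corollary 1).
2. We construct routing games in which every sink equilibrium attains the asymptotic bound (Theorem 2).
3. We deduce that the price of sinking exceeds the price of anarchy by a factor $(\ln d)^{(1-o(1))d}$ (Corollary 2).

**Organization.** Section II introduces the model. Sections III and IV present the upper and the lower bound. The Appendix contains the proofs.

**Notation.** We write $[k]=\{1,\dots,k\}$. The iterated logarithm $\log^*t$ is the number of times $\ln$ must be applied to $t$ to reach a value at most $1$. Asymptotic notation refers to $d\to\infty$ and hides only absolute constants.

## II. Model and Performance Metrics

### A. Problem formulation

A *weighted congestion game of degree $d\ge1$* has $n$ agents and a finite set $\mathcal R$ of resources. Agent $i$ has a weight $w_i>0$ and a set of actions $\mathcal A_i\subseteq2^{\mathcal R}$. Resource $r$ has a latency $\ell_r$, which is a polynomial of degree at most $d$ with non-negative coefficients.

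In an allocation $a=(a_1,\dots,a_n)$, the load $x_r(a)$ is the total weight of the agents using $r$. The individual and social costs are
$$C_i(a)=w_i\sum_{r\in a_i}\ell_r(x_r(a)),\qquad C(a)=\sum_iC_i(a).$$
We denote a minimizer of $C$ by $a^{\rm opt}$ and assume $C(a^{\rm opt})>0$. In a *routing game*, the resources are the edges of a directed graph, and $\mathcal A_i$ consists of all simple paths from the origin of agent $i$ to her destination.

### B. Sink equilibria and the price of sinking

At each step of the *random best-response process*, an agent is drawn uniformly at random and switches to a best response. Ties are resolved by any rule, possibly randomized, that depends only on the agent and the current allocation.

**Definition 1** (Sink equilibrium, [2]). A sink equilibrium is a closed communicating class $Q$ of this Markov chain. Its cost $C(Q)$ is the expectation of $C$ under the stationary distribution on $Q$.

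The price of sinking is
$$\mathrm{PoSink}(d)=\sup\frac{C(Q)}{C(a^{\rm opt})},$$
where the supremum ranges over all games of degree $d$, tie-breaking rules and sink equilibria.

For $\rho\ge1$, let $\psi_d(\rho)$ be the unique positive solution of
$$\psi^{d+1}=\rho\,(\psi+1)^d. \tag{1}$$
The price of anarchy is $\mathrm{PoA}(d)=\psi_d(1)^{d+1}$ [3].

## III. Bounding the Price of Sinking

**Theorem 1 (Upper bound).** *Let*
$$\rho_d=\frac{d+1}{\max\{1,\frac14\log^*d\}}.$$
*For every $d\ge1$,*
$$\mathrm{PoSink}(d)\le\psi_d(\rho_d)^{d+1}.$$
*Moreover, $\psi_d(\rho_d)\le1.77(d+1)$ and $\psi_d(\rho_d)\le(1+o(1))\,d/\ln\log^*d$.*

In a stationary distribution every function of the allocation has zero expected drift, so we are free to choose the function. We use a potential with two properties on each resource. An arriving agent raises it by at most what she pays. The decreases that the current users would cause by leaving individually add up to at least a $1/\rho_d$ fraction of their total cost.

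The same argument controls the transient behavior.

**Corollary 1.** *From any allocation $a^0$, the allocation $a^t$ reached after $t$ steps satisfies*
$$\mathbb E\,C(a^t)\le(d+1)\left[\psi_d(\rho_d)^{d+1}C(a^{\rm opt})+e^{-t/(n(d+1)^2)}\,C(a^0)\right].$$

## IV. Characterizing the Price of Sinking

### A. A matching lower bound

The next theorem shows that the iterated logarithm in Theorem 1 is unavoidable.

**Theorem 2 (Lower bound).** *Let $K=3\log^*d$ and $u=\ln K+4\ln\ln K$. For every sufficiently large $d$, there is a routing game of degree $d$ with unique best responses in which every sink equilibrium $Q$ satisfies*
$$\frac{C(Q)}{C(a^{\rm opt})}\ge\frac1{6K^3}\left(\frac du\right)^d.$$

**Corollary 2.** *Both for weighted congestion games and for routing games,*
$$\mathrm{PoSink}(d)=\left((1+o(1))\,\frac d{\ln\log^*d}\right)^d=\mathrm{PoA}(d)\cdot(\ln d)^{(1-o(1))d}.$$

### B. Outline of Proof

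Suppose that about $\log^*d$ agents, of weights roughly $1,\frac{\ln d}d,\frac{\ln\ln d}d,\dots$, join a resource of latency $t^d$ in this order. Their payments on arrival add up to only about $1/d$ of the final cost of the resource. Because they are few, the final state lasts about $1/\log^*d$ rounds of $n$ steps. We use such short-lived states to keep other agents away from their optimal actions.

***Step 1:*** We build a *clock*, a group of agents who cycle forever and thereby open and close actions for others.

***Step 2:*** We build two gadgets. A *blocker* repeatedly produces the congested state just described, provided that the agent it blocks is absent. An *ejector* can drive that agent away when she is present.

***Step 3:*** We let the optimal action of each agent pass through one ejector and many blockers, whose own agents are treated recursively. Blocking occasionally fails, but the system recovers from every state.

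***Step 4:*** We realize the game on a directed graph and remove ties.

## V. Conclusions

We determined the price of sinking of weighted congestion and routing games of degree $d$, up to a factor $1+o(1)$ in the base of the exponential. It is superexponentially larger than the price of anarchy and superexponentially smaller than the previous upper bound. Theorem 1 applies to every degree, whereas Theorem 2 requires $d$ to be very large. The exact value for a fixed $d\ge2$ remains open.

## Appendix

### Proof of Theorem 1

Write $\rho=\rho_d$ and $\psi=\psi_d(\rho)$.

**Step 1.** For a set $S$ of agents with weights $w_1\ge w_2\ge\cdots$ and a latency $\ell$, let
$$\varphi_\ell(S)=\sum_jw_j\,\ell(w_1+\dots+w_j). \tag{2}$$
Let $\Phi(a)=\sum_r\varphi_{\ell_r}(\{i:r\in a_i\})$, and let $\Delta_i\Phi(a)$ be the decrease of $\Phi$ when agent $i$ is deleted from $a$. Lemma 1 below gives
$$\Delta_i\Phi(a)\le C_i(a),\qquad\sum_i\Delta_i\Phi(a)\ge C(a)/\rho.$$
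If $b_i$ is a best response of agent $i$, then
$$\Phi(b_i,a_{-i})-\Phi(a)=\Delta_i\Phi(b_i,a_{-i})-\Delta_i\Phi(a)\le C_i(a_i^{\rm opt},a_{-i})-\Delta_i\Phi(a).$$
Let $a'$ be the allocation following $a$, and set $x_r=x_r(a)$ and $y_r=x_r(a^{\rm opt})$. Averaging over $i$ yields
$$n\,\mathbb E[\Phi(a')-\Phi(a)\mid a]\le\sum_ry_r\ell_r(x_r+y_r)-C(a)/\rho. \tag{3}$$

**Step 2.** The function $g(z)=\rho(z^{1/(d+1)}+1)^d$ is concave, as its binomial expansion shows. By (1) it fixes $\psi^{d+1}$, where its slope is $\mu=\frac d{d+1}\cdot\frac\psi{\psi+1}$. Hence, for $t\ge0$ and $k=d$,
$$\rho(t+1)^k\le\mu t^{k+1}+(1-\mu)\psi^{d+1}.$$
Dividing by $(t+1)^{d-k}$ extends this inequality to all $0\le k\le d$. Setting $t=x_r/y_r$ and summing over the monomials of $\ell_r$ gives
$$\rho\,y_r\ell_r(x_r+y_r)\le\mu\,x_r\ell_r(x_r)+(1-\mu)\psi^{d+1}y_r\ell_r(y_r),$$
which also holds when $y_r=0$. Thus (3) becomes
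$$\mathbb E[\Phi(a')-\Phi(a)\mid a]\le-\kappa\left(C(a)-\psi^{d+1}C(a^{\rm opt})\right),\qquad\kappa=\frac{1-\mu}{n\rho}>0. \tag{4}$$
The left side has mean zero under any stationary distribution. This proves the first claim.

**Step 3.** By (1), $\psi\le z$ whenever $\rho e^{d/z}\le z$. This condition holds for $z=1.77(d+1)$, because $\rho\le d+1$ and $e^{1/1.77}<1.77$. It also holds for $z=d/v$, where $ve^v=d/\rho$. Since $v=(1+o(1))\ln\log^*d$, the remaining claims follow. ∎

**Lemma 1.** *Let $\ell$ be a latency of degree at most $d$, let $S$ have total weight $x$, and let $\Delta_i=\varphi_\ell(S)-\varphi_\ell(S\setminus\{i\})$. Then*

i) $\Delta_i\le w_i\ell(x)$ *for every $i\in S$;*

ii) $\sum_{i\in S}\Delta_i\ge x\ell(x)/\rho_d$;

iii) $x\ell(x)/(d+1)\le\varphi_\ell(S)\le x\ell(x)$.

*Proof.* The cases $S=\emptyset$ and $\ell\equiv0$ are trivial. Otherwise, rescale so that $x=\ell(x)=1$. Then $\ell$ is convex and non-decreasing, and $\ell(t)\ge t^d$ on $[0,1]$. Claim iii) follows because (2) is an upper Riemann sum for $\ell$. With $s_j=w_1+\dots+w_j$, we have
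$$\Delta_i=w_i\ell(s_i)+\sum_{j>i}w_j\big(\ell(s_j)-\ell(s_j-w_i)\big). \tag{5}$$

**Claim i).** For $j>i$ we have $w_j\le w_i$. By convexity, the $j$-th summand in (5) is at most $w_i(\ell(s_j)-\ell(s_{j-1}))$. The resulting sum telescopes to $w_i\ell(x)$.

**Claim ii).** Set
$$D=d+1,\qquad z_i=Dw_i,\qquad\tau_i=\sum_{j>i}z_j,\qquad\theta=D\sum_i\Delta_i.$$
We must show that $\theta\ge\max\{1,\frac14\log^*d\}$.

The function $\ell(t)-\ell(t-w_i)$ is non-decreasing for $t\ge w_i$. Therefore (5) gives
$$\Delta_i\ge\int_{s_{i-1}}^{s_i}\ell(t)\,dt+\int_{s_i}^1\big(\ell(t)-\ell(t-w_i)\big)dt=\int_{1-w_i}^1\ell(t)\,dt,$$
and so
$$D\Delta_i\ge1-(1-w_i)^D\ge\max\left\{w_i,\tfrac12\min\{z_i,1\}\right\}.$$
Let $k$ be the number of agents with $z_i\ge1$. Summing the last inequality shows that
$$\theta\ge1,\qquad k\le2\theta,\qquad\tau_k\le2\theta.$$

If $\tau_i\le D/2$, the first term of (5) gives $\theta\ge z_i(1-\tau_i/D)^d\ge z_i4^{-\tau_i}$. In that case
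$$\tau_{i-1}\le\tau_i+\theta\,4^{\tau_i}. \tag{6}$$

Define $b_0=6\theta$ and $b_{j+1}=e^{b_j}$, and suppose that $b_k\le d$. We claim that $\tau_{k-j}\le b_j/3$ for $0\le j\le k$. This holds for $j=0$. If it holds for some $j<k$, put $b=b_j/3$, so that $2\le2\theta\le b\le D/2$. Then (6) gives
$$\tau_{k-j-1}\le b+\theta4^b\le b\,4^b\le e^{2b}\le e^{3b}/3=b_{j+1}/3.$$
Taking $j=k$ yields $D=\tau_0\le d/3$, a contradiction.

Hence $d<b_k$. Since $\log^*t\le t/3$ for $t\ge6$, we conclude that $\log^*d\le k+\log^*(6\theta)\le4\theta$. ∎

### Proof of Corollary 1

We have $1-\mu\ge1/(d+1)$ and $1\le\rho\le d+1$, so $1/(n(d+1)^2)\le\kappa\le1$. Using $\Phi\le C$ in (4) and iterating gives
$$\mathbb E\,\Phi(a^t)\le\psi^{d+1}C(a^{\rm opt})+(1-\kappa)^tC(a^0).$$
The claim follows from $C\le(d+1)\Phi$. ∎

### Proof of Theorem 2

Throughout, $d$ is sufficiently large and $y=u/d$. We adopt the following conventions.

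- Each agent is *activated* by her own rate-one Poisson process, and best responds when activated. This chain has the same stationary distributions as the discrete one.
- Until Step 4, each agent breaks ties by a fixed ranking of her actions. The rankings are the same in all copies of a gadget.
- Each agent $p$ has a *level* $\gamma_p>0$ and a *safe action*, consisting of a private resource on which she always pays $\gamma_p$. She therefore never selects an action that costs more than $\gamma_p$.
- Gadgets can be rescaled. Multiplying all weights by $\alpha$ and replacing each latency $\ell(t)$ by $(\beta/\alpha)\ell(t/\alpha)$ multiplies all costs and levels by $\beta$, and leaves the dynamics unchanged.

**Step 1.** A *clock* is specified by a length $m\ge2$, a weight $h$, and a set of agents $f$ called *keepers*, each with a budget $\Gamma_f>0$. Let $\Gamma=\sum_f\Gamma_f$. The clock also contains *ring agents* $1,\dots,m$. Ring agent $1$ has weight $2h$, and all other agents of the clock have weight $h$. Ring agents have level $120m\Gamma$, and keeper $f$ has level $8\Gamma_f$.

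Besides the safe action, each of these agents has two actions, called bits $0$ and $1$. The bit of ring agent $m$ is the *signal*.

There are links $i\to i+1$ for $i<m$, a link $m\to1$, and a link $m\to f$ for each keeper. A link consists of two resources, numbered $0$ and $1$, with the same latency. When the head of a link plays bit $b$, she uses its resource $b$. When the tail plays bit $b$, she uses resource $1-b$, except on the link $m\to1$, where she uses resource $b$.

An agent's *surcharge* on a link is the extra cost she pays when both ends use the same resource. The link $m\to1$ has latency $2m\Gamma t^2/h^3$. Its surcharge is thus $20m\Gamma$ for agent $1$ and $16m\Gamma$ for agent $m$. Every other link has a latency proportional to $t$, so its two ends have equal surcharges. We set these to $(20m-4i)\Gamma$ on $i\to i+1$ and to $2\Gamma_f$ on $m\to f$. Lemma 2 shows that the signal oscillates and that the keepers follow it.

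A *team* is a set of identical *workers*, with weight $v$, *nominal cost* $c$ and level $2c$. Besides the safe action, a worker has one action, called *working*. It consists of some *main resources* and of the team's *gate*. Main resources have latency $t^d$. The gate has latency
$$\frac{4c\,t^d}{v(v+h)^d},$$
and is also added to bit $1$ of one keeper, whose weight satisfies $3v/d\le h\le v$. Gates have three immediate properties.

- **(G1)** If the keeper plays $1$ or a teammate is working, the gate costs a worker at least $4c$. An activated worker then does not work.
- **(G2)** Otherwise, the gate costs her $4c(1+h/v)^{-d}\le c/2$.
- **(G3)** If at most one team member is working, the gate costs the keeper at most $4ch/v$.

**Step 2.** An *ejector* has one main resource and $d$ teams of one worker each. Worker $j$ has weight $1/d$ and nominal cost $c'_j=(y+j/d)^d/d$. All gates belong to a single keeper of budget $\frac{12}d\sum_jc'_j$, in a clock with $m=2$ and $h=3/d^2$.

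To define the blocker, let
$$\omega_1=d,\qquad\omega_{j+1}=4\ln(K^4\omega_j)\quad(j\in[K]),$$
and for $j\in[K+1]$ put
$$v_j=\omega_j/d,\qquad X_j=v_1+\dots+v_j,\qquad c_j=v_jX_j^d.$$
A *blocker* consists of the following.

- It has $K$ main resources, and a clock with $m=\lceil12\ln K\rceil$, $h=3/d$ and keepers $0,\dots,K$.
- For each main resource $r\in[K]$ and each $j\in[K]$, it has a team $(r,j)$ of $K^{2(K+1-j)}$ workers. They have weight $v_j$ and nominal cost $c_j$, and work on $r$. Their gate belongs to keeper $r$, whose budget is $8c_K$.
- It has one further worker, the *trigger*, of weight $v_{K+1}$ and nominal cost $c_{K+1}$. She works on all $K$ main resources at once. Her gate belongs to keeper $0$, whose budget is $4c_{K+1}$.

Lemma 4 verifies the condition on $h$. A blocker is *full* if its workers place load at least $X_{K+1}$ on some main resource. It is *isolated* if no outside agent uses its resources. By Lemma 5, there is $q=\Omega(1/(K\ln K))$ such that an isolated blocker is full with stationary probability at least $4q$.

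**Step 3.** We now give each agent $p$ one more action, her *exit*, through a recursively defined *support*.

A support of height $0$ is a private resource on which $p$ pays $2\gamma_p$. This resource is her exit.

A support of height $H\ge1$ contains one new ejector and $M$ new blockers, where $M$ may vary from one support to another. It also contains a support of height $H-1$ for every agent of these gadgets. The exit of $p$ consists of all main resources of the $M+1$ gadgets. We multiply the weights in the gadgets by $w_p/y$, so that $p$ plays the role of an agent of weight $y$. We multiply the costs in the ejector and in each blocker, respectively, by
$$\frac{2\gamma_p}{y(1+y)^d}\qquad\text{and}\qquad\frac{2\gamma_p}{qM\,y(X_{K+1}+y)^d}.$$

For every $M$, a support of positive height has the following properties.

- **(S1)** The exit costs $p$ at least $2\gamma_p$ if all workers of the ejector are working, or if at least $qM$ blockers are full.
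- **(S2)** If $p$ is alone on her exit, she pays at most $(2+2K/q)\,y^d\gamma_p\le K^3y^d\gamma_p$.
- **(S3)** The levels of the agents in the $M+1$ gadgets sum to at most $\gamma_p/2$.

The first two follow directly from the scaling. For (S3), Lemma 3 bounds the total level of the ejector by $18\gamma_p/u$. Lemma 4 gives $v_{K+1}\le32y$ and
$$d\ln\left(1+\frac y{X_{K+1}}\right)\ge\frac u{X_{K+1}}-\frac{u^2}{2d}=u-o(1).$$
By Lemma 5, the blockers therefore have total level
$$O(\ln^2K)\,\frac{\gamma_p}q\cdot\frac{v_{K+1}}y\left(1+\frac y{X_{K+1}}\right)^{-d}=O\big(Ke^{-u}\ln^3K\big)\,\gamma_p=O\left(\frac{\gamma_p}{\ln K}\right).$$
This proves (S3).

The game consists of a *root* agent and her support of height $H$, where $2^{1-H}\le y^d$. The root has weight $1$ and level $1$, and her only actions are the safe action and the exit.

When all agents play their exits, no resource is shared. By (S3), the agents at depth $k$ of the recursion have total level at most $2^{-k}$. Hence (S2) gives
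$$C(a^{\rm opt})\le\sum_{k<H}2^{-k}K^3y^d+2^{1-H}<3K^3y^d. \tag{7}$$

Choose the multiplicities $M$ by Lemma 6, with $\varepsilon=1/2$ and $L=1$, and start the process from any stationary distribution. The lemma shows that the root plays her safe action with probability at least $1/2$. Thus $C(Q)\ge1/2$ for every sink equilibrium $Q$. Together with (7), this gives the claimed ratio.

**Step 4.** Order the resources within each action as follows.

- An exit lists its main resources gadget by gadget.
- A worker lists her main resources, in the order in which they appear in that exit, and then her gate.
- A ring agent lists the resource of her incoming link, and then those of her outgoing links in a fixed order.
- A keeper lists her link resource and then, for bit $1$, her gates.

Represent each resource by its own directed edge. Whenever $r'$ directly follows $r$ in some action, join the end of $r$ to the start of $r'$ by a single edge of latency zero. Give each agent a private origin and a private destination. Add zero-latency edges from her origin to the first resource of each of her actions, and from the last resource of each to her destination.

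By Lemma 7, a path that does not represent an action is never a best response. The routing game therefore has the same sink equilibria and stationary distributions as the game of Step 3, and (7) still holds.

Finally, distinct actions of an agent leave her origin by distinct edges. Put small constant latencies on these edges, increasing from her most preferred action to her least preferred. If they are small enough, best responses become unique and agree with the rankings. The strict inequality (7) is preserved, and no cost decreases. ∎

In Lemmas 2, 3 and 5, the agents have no exits. We call a ring *settled* if its agents play $b,\dots,b,1-b,\dots,1-b$ for some bit $b$, where the second block may be empty.

**Lemma 2.** *A clock has total level at most $122m^2\Gamma$. Moreover:*

i) *Activating ring agents $1,\dots,m$ in order settles the ring.*

ii) *A settled ring stays settled. Exactly one of its agents would move if activated, and the signal flips once every $m$ moves. This holds whatever the keepers do.*

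iii) *If the ring is settled and the gates of keeper $f$ would cost her at most $\Gamma_f$, then she copies the signal when activated.*

*Proof.* The total level is $120m^2\Gamma+8\Gamma\le122m^2\Gamma$.

An agent pays at most three times her surcharge on a linear link, and at most $36m\Gamma$ on the quadratic link. Each bit therefore costs a ring agent less than $120m\Gamma$, and costs a keeper as in iii) at most $7\Gamma_f$. So these agents select a bit.

The costs of an agent's two bits differ only through surcharges and gates. For each ring agent, the incoming surcharge exceeds the sum of the outgoing ones. For agent $m$ this reads $(16m+4)\Gamma>16m\Gamma+2\Gamma$, and for the others the margin is $4\Gamma$. For a keeper as in iii), the incoming surcharge $2\Gamma_f$ exceeds the cost of her gates.

Hence, whenever the tail of an agent's incoming link plays a bit, the agent avoids the resource used by that tail. Ring agent $1$ negates the bit, and all other agents copy it. Claims i)–iii) follow. ∎

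**Lemma 3.** *An ejector has total level at most $9(1+y)^d/d$. If an outside agent of weight $y$ stays on its main resource, then from every state some finite sequence of activations makes all its workers work.*

*Proof.* Since $y\le1$,
$$\sum_jc'_j=\frac{(1+y)^d}d\sum_{i=0}^{d-1}\left(1-\frac i{d(1+y)}\right)^d\le\frac{(1+y)^d}d\sum_{i\ge0}e^{-i/2}\le\frac{3(1+y)^d}d.$$
By Lemma 2, the total level is $(2+O(1/d))\sum_jc'_j\le3\sum_jc'_j$.

By (G3), the keeper's budget is always respected. Settle the ring and advance it until the signal is $1$. Activate the keeper and then all workers, who stop working by (G1). Advance the ring until the signal is $0$. Activate the keeper and then workers $1,\dots,d$ in order. Worker $j$ would pay $c'_j$ on the main resource and at most $c'_j/2$ on her gate, so she works. ∎

**Lemma 4.** *We have $1=v_1\ge\dots\ge v_{K+1}\ge3/d$, and*
$$X_{K+1}=1+O\left(\frac{K\ln d}d\right),\qquad v_{K+1}\le\frac{32\ln K}d,\qquad c_{j+1}\ge K^4c_j\quad(j\in[K]).$$

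*Proof.* The map $\omega\mapsto4\ln(K^4\omega)$ is increasing and sends $[3,\infty)$ into itself. Also $\omega_2\le8\ln d\le\omega_1$. This gives the ordering of the weights and the estimate of $X_{K+1}$.

Suppose that $\omega_K\ge K^4$. Then $\omega_j\ge K^4$ for all $j\le K$, so
$$\omega_{j+2}\le8\ln(8\ln\omega_j)\le\ln\omega_j\qquad(j<K).$$
This forces $\omega_{2\log^*d+1}\le1$, a contradiction. Hence $\omega_K<K^4$ and $\omega_{K+1}\le32\ln K$.

Finally, $X_j\le2$, and $\ln(1+t)\ge t/2$ on $[0,1]$. Therefore
$$\frac{c_{j+1}}{c_j}=\frac{\omega_{j+1}}{\omega_j}\left(1+\frac{v_{j+1}}{X_j}\right)^d\ge\frac{\omega_{j+1}}{\omega_j}\,e^{\omega_{j+1}/4}=K^4\omega_{j+1}\ge K^4.\qquad∎$$

**Lemma 5.** *A blocker has total level $O(c_{K+1}\ln^2K)$. There is $q=\Omega(1/(K\ln K))$ such that an isolated blocker is full with probability at least $4q$ under each of its stationary distributions.*

*Proof.* By Lemma 4, team $(r,j)$ has total level at most $2K^{-2(K+1-j)}c_{K+1}$. Thus all workers together, including the trigger, have level at most $3c_{K+1}$. Since $\Gamma\le5c_{K+1}$, Lemma 2 gives the first claim.

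Consider the states in which the ring is settled and at most one member of each team is working. By Lemma 2 and (G1), this set is closed. It is reached from any state by activating the ring agents in order and then each worker once. Every stationary distribution is therefore supported on it. In these states all budgets are respected, by (G3) and Lemma 4, so activated keepers copy the signal.

We show that, from each such state, the expected time spent full during $[0,5m]$ is $\Omega(1/K)$. Since $m=O(\ln K)$, this proves the lemma.

**Part a): emptying the blocker.** The ring moves at rate one, independently of the other agents. By the law of large numbers, with probability $1-o(1)$ there are times $\sigma<\sigma'\le4m$ such that $\sigma'-\sigma\ge m/2$, the signal is $1$ on $[\sigma,\sigma')$, and it is $0$ on $[\sigma',\sigma'+2]$. Condition on such a trajectory of the ring.

Recall that $e^{-m/4}\le K^{-3}$. With probability $1-o(1)$, all $K+1$ keepers are activated during $[\sigma,\sigma+m/4]$. After that, and until $\sigma'$, nobody starts working. At most $K^2+1$ agents are still working, and with probability $1-o(1)$ all of them are activated in the next $m/4$ time units. In that case, at time $\sigma'$ every keeper plays $1$ and nobody works. Condition on this event, and move the time origin to $\sigma'$.

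With probability $\Omega(1)$, keeper $0$ is activated before time $1/2$ and the trigger is first activated at a time $s\in[1/2,1]$. Condition on this event and on $s$. Until time $s$, the $K$ main resources, each with its keeper and teams, evolve independently and with the same law.

Call resource $r$ *ready* if one member of every team $(r,j)$ is working. Let $\pi$ be the probability that a given resource is ready at time $s$.

**Part b): $\pi\ge1/(2e^3K)$.** With probability at least $1/(eK)$, keeper $r$ is first activated, and switches to $0$, during $[s-2/K,s-1/K]$.

Let $T_j$ be the delay from that moment until the first activation in team $(r,j)$. These delays are independent exponential variables of rates $K^{2(K+1-j)}$. Hence
$$\Pr[T_1<\dots<T_K<1/K]\ge1-K\cdot K^{-2}-e^{-K}\ge\tfrac12.$$
With conditional probability at least $e^{-2}$, none of the $K$ agents activated at these moments is activated again before $s$.

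When all this happens, the agent from team $(r,j)$ finds exactly one member of each earlier team working. She pays at most $c_j+c_j/2$, so she works. Thus $r$ is ready at time $s$.

**Part c): $\pi\le1/(K-1)$.** Before time $s$, a member of team $(r,K)$ with no working teammate pays at most $c_K$ on $r$. The first member activated after the keeper switches therefore starts working, at some time $t^*$, and does not stop before $s$. The time $t^*$ is a rate-one exponential variable plus an independent delay, so its density is at most $1$.

For $j<K$, a member of team $(r,j)$ pays $v_jX_K^d\ge c_K>2c_j$ on a ready resource. She never makes $r$ ready, and she leaves if activated while it is ready. Hence $r$ is ready at time $s$ only if it became ready at $t^*$ and none of its other $K-1$ users has been activated since. It follows that
$$\pi\le\int_0^\infty e^{-(K-1)t}\,dt=\frac1{K-1}.$$

**Part d): the trigger works.** By Parts b) and c), the probability that exactly one resource is ready at time $s$ is $K\pi(1-\pi)^{K-1}=\Omega(1)$.

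The trigger would pay $c_{K+1}$ on that resource. Every other main resource has load at most $X_K-v_K$, so she would pay at most $v_{K+1}X_K^d\le c_K$ there. Including her gate, working costs at most
$$c_{K+1}+(K-1)c_K+\tfrac12c_{K+1}<2c_{K+1}.$$
She therefore works, and the blocker becomes full. With probability at least $e^{-2}$, none of the $K+1$ users of that resource is activated in the next $1/K$ time units. The expected time spent full is thus $\Omega(1/K)$. ∎

**Lemma 6.** *Fix $H\ge0$ and $\varepsilon,L>0$. The multiplicities in a support of height $H$ for an agent $p$, and a time $T$, can be chosen so that the following holds. In every game containing this support, and from every initial allocation,*
$$\Pr\big[p\text{ plays her exit at some time in }[T,T+L]\big]\le\varepsilon.$$
*Here the only outside action that uses resources of the support is the exit of $p$.*

*Proof.* By the Markov property, the statement remains true when $T$ is increased. We use induction on $H$. For $H=0$, agent $p$ never plays her exit after her first activation, so any large $T$ suffices.

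Let $H\ge1$, and let $P$ be the set of agents in the ejector and the $M$ blockers of $p$.

**Part a).** First delete the exits of all agents in $P$. Their choices then depend on the rest of the game only through whether $p$ plays her exit. We prove the statement for this modified game, with error $\varepsilon/2$ and some time $T_0$.

The law of a finite continuous-time chain converges to a stationary distribution from every initial state. By Lemma 5, there is $t_1$ such that an isolated blocker, started anywhere, is full with probability at least $3q$ at each time $t\ge t_1$.

Let $\delta$ be $q$ divided by the number of agents in a blocker. The probability that one of them is activated during an interval of length $\delta$ is at most $q$. So for $t\ge t_1$, the blocker is full throughout $[t,t+\delta]$ with probability at least $2q$. For $M$ independent isolated blockers, Chebyshev's inequality gives
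$$\Pr\big[\text{fewer than }qM\text{ are full throughout }[t,t+\delta]\big]\le\frac1{4q^2M}. \tag{8}$$
Neither $t_1$ nor $\delta$ depends on $M$.

Let $s_k=k(1+t_1)$. We say that attempt $k$ *succeeds* if $p$ is off her exit at time $s_k+1$ and is not activated during $(s_k+1,s_{k+1}]$. Given the past up to $s_k$, this has probability at least some $\eta>0$ that depends only on $d$:

- If $p$ is off her exit at time $s_k$, it suffices that she is not activated until $s_{k+1}$.
- Otherwise, it suffices that the activations of the ejector's agents and of $p$ during $[s_k,s_k+1]$ are exactly the sequence from Lemma 3 followed by $p$, and that $p$ is not activated again until $s_{k+1}$. She then leaves her exit by (S1).

Choose $J$ with $(1-\eta)^J\le\varepsilon/4$, and set $T_0=s_J$. With probability at least $1-\varepsilon/4$, some attempt $k<J$ succeeds.

For each $k<J$, consider isolated copies of the $M$ blockers, started at time $s_k+1$ from their actual states and driven by the same activations. Cover each window $[s_{k+1},T_0+L]$ by intervals of length $\delta$. The total number of intervals does not depend on $M$. By (8), we can take $M$ so large that the following holds with probability at least $1-\varepsilon/4$: for every $k<J$, at least $qM$ of the corresponding copies are full at each time of the $k$-th window.

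Suppose that this event occurs and that attempt $k$ succeeds. The actual blockers agree with their isolated copies for as long as $p$ stays off her exit. She stays off until $s_{k+1}$. At each later activation up to time $T_0+L$, her exit costs at least $2\gamma_p$ by (S1). Hence she is off her exit throughout $[T_0,T_0+L]$.

**Part b).** Now $M$, and hence $P$, is fixed. By induction, give each agent of $P$ a support of height $H-1$, with error $\varepsilon/(2|P|)$ and window length $T_0+L$. Let $T'$ be the largest of the resulting times. With probability at least $1-\varepsilon/2$, no agent of $P$ plays her exit during $[T',T'+T_0+L]$.

If all agents of $P$ are off their exits at time $T'$, run the modified game of Part a) from the allocation at that time, with the same activations. The two processes agree until an agent of $P$ selects her exit. A union bound proves the lemma with $T=T'+T_0$. ∎

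**Lemma 7.** *In the graph of Step 4, every simple path from an agent's origin to her destination either represents one of her actions, or contains all resources of one of her actions and at least one more. In the second case it is strictly more costly than that action.*

*Proof.* All resources of Steps 1–3 have positive latency at positive load, so the last claim follows from the first.

Call $r$ a *predecessor* of $r'$ if $r'$ directly follows $r$ in some action. By construction:

- A main resource has at most one predecessor, namely the previous main resource of the exit that contains it.
- A link resource has exactly one predecessor, which is a link resource of the same clock.
- A gate has two predecessors: a main resource, and the resource before it in its keeper's action.
- A private resource has no predecessor and precedes nothing.

In particular, no path contains both a main resource and a link resource. Also, no path passes between an agent's safe resource, her own gadget and her support.

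A path of a worker other than a trigger that starts in her own gadget begins at her main resource and ends at her gate. These two resources form her working action, as required.

In every other case, the path ends at the last resource of one of the agent's actions, and we trace it backwards. Main resources and link resources offer no choice of predecessor. A keeper's path through her gates starts at a link resource, so it cannot enter a gate from a main resource. A trigger's path to her gate starts at a main resource, so it cannot enter that gate from the link resource of keeper $0$.

Each backward step is therefore forced until the first resource of the action is reached. The path cannot begin partway through the action, because no later resource of the action is the first resource of another action of the same agent. Hence the path ends with the whole action. ∎
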